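\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title{The Cauchy problem for the parabolic Monge--Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entire convex solutions of $u_t=(\det D^2u)^p$ are determined by their initial values, with no condition at infinity.
A solution exists if and only if the initial function lies below a shrinking self-similar supersolution.
In the plane, for $p>\frac12$, this is equivalent to an explicit integral condition on the areas of the sections, and the integral gives the life span up to a constant factor.
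\end{abstract}

\maketitle

\section{Introduction}

The parabolic Monge--Amp\`ere equation
\begin{equation}\label{eq:ma}
u_t=(\det D^2u)^p,\quad p>0,
\end{equation}
is the model equation for convex hypersurfaces that move by a power of their Gauss curvature.
Its local theory was developed by Daskalopoulos and Savin \cite{DS}.
We study the Cauchy problem in $\R^n\times[0,T)$ with an arbitrary convex initial function $u_0:\R^n\to\R$.
Which functions $u_0$ are admissible, and do they determine the solution?

For non-negative solutions of the heat equation these questions were answered by Widder \cite{W}.
For the porous medium equation they were answered in \cite{AC}, \cite{BCP} and \cite{DK}.
In both cases the admissible data are described by a growth condition.
These theories apply to \eqref{eq:ma} when $n=1$, since then $f=u_{xx}$ satisfies $f_t=(f^p)_{xx}$.
For $n\ge2$ no growth condition can give the answer, because every convex function of fewer than $n$ variables is a stationary solution.
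The closest global result known to us concerns $p=\frac1{n+2}$, where \eqref{eq:ma} is the affine normal flow of graphs.
Loftin and Tsui \cite{LT} constructed that flow for all times from any noncompact convex hypersurface without lines, and left its uniqueness open there.
For the mean curvature flow of convex entire graphs, uniqueness without growth conditions is known, see \cite{BBL} and \cite{DSa}.

We write $q=np$ and use two notions:
\begin{itemize}
\item (Convex solution) A continuous function $u:\R^n\times[0,T)\to\R$ is a convex solution, if it is convex in $x$ and satisfies \eqref{eq:ma} in the viscosity sense for $t>0$.
\item (Shrinker) A convex function $W:\R^n\to\R$ is a $\Theta$-shrinker, $\Theta>0$, if
\begin{equation}\label{eq:shrinker}
(q+1)\Theta\,(\det D^2W)^p\le x\cdot\nabla W-W
\end{equation}
in the viscosity sense. The epigraph of $W$, contracted homothetically towards the origin, then gives a supersolution for $0\le t<\Theta$.
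\end{itemize}
Affine functions may be added to solutions, so we always assume that $u_0\ge0$ and $u_0(0)=0$.
For $h>0$ we denote
\begin{equation}\label{eq:tau}
\bar u(x)=\max\{u_0(x),u_0(-x)\},\quad
M_h=\{\bar u\le h\},\quad
\tau(h)=\frac{|M_h|^{2p}}{h^{q-1}}.
\end{equation}
The quantity $\tau(h)$ is the natural time scale of the section $M_h$, see \cite[Section 3]{DS}.

Two examples indicate what can be expected.
\begin{itemize}
\item If $q>1$, then for a suitable $c>0$ the function
\[
u(x,t)=c\,(T-t)^{-\frac1{q-1}}|x|^{\frac{2q}{q-1}}
\]
is a solution that blows up at time $T$. Here $\tau(h)$ is a constant multiple of $T$. This suggests the criterion $\liminf_{h\to\infty}\tau(h)>0$.
\item If $n=2$ and $p=1$, then $u=f(x_1,t)+\frac12x_2^2$ is a solution whenever $f$ is a convex solution of the heat equation. The heat equation cannot be solved with the initial values $\exp(|x_1|^3)-1$, although in this case $\tau(h)\to\infty$.
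\end{itemize}
The second example warns that the size of $\tau$ is not the whole story.
If the sections stop growing in one direction, small losses at many different heights add up.

Our results are the following. The first two hold for every $n\ge1$ and $p>0$.
\begin{itemize}
\item {\bf Uniqueness and total blow-up.}
There is a life span $T^*\in[0,\infty]$ such that a convex solution with initial values $u_0$ exists in $\R^n\times[0,T)$ if and only if $T\le T^*$. The solution is unique.
After time $T^*$, the solutions with truncated data tend to infinity on every time slice at every point.
See Section \ref{sec:unique}.
\item {\bf Shrinkers.}
We have $T^*>0$ if and only if $u_0-W$ is bounded above for some shrinker $W$.
The supremum of the corresponding $\Theta$ is comparable to $T^*$.
See Section \ref{sec:shrinkers}.
\item {\bf Sections.}
If $n=2$ and $p>\frac12$, then $T^*$ is comparable to
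\[
\left(\limsup_{|x|\to\infty}\int_{\bar u(x)}^{\bar u(2x)}|M_h|^{-\frac{2p}{2p-1}}\,dh\right)^{1-2p},
\]
with constants depending only on $p$.
In every dimension the condition $\liminf_{h\to\infty}\tau(h)>0$ is necessary, and it is sufficient for doubling data.
See Section \ref{sec:sections}.
\end{itemize}
For $q<1$ every solution is global.
For $n\ge3$ and $q\ge1$, and for $n=2$ and $p=\frac12$, our explicit necessary and sufficient conditions do not coincide for general data.
In those cases the exact criterion that we prove is the one in terms of shrinkers.

Several ingredients come from earlier work.
Comparing a solution with a rescaled copy of itself goes back to B\'enilan and Crandall \cite{BC} and, for moving sets, to Soner \cite{So}.
The use of convex envelopes as supersolutions is due to Alvarez, Lasry and Lions \cite{ALL}.
Quadratic barriers in sections, homothetically shrinking solutions, and the repeated cutting of thin caps all appear in \cite[Sections 3--4]{DS}, where they serve local purposes.

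\section{Preliminaries}

For a symmetric matrix $X$ let $F(X)=(\det X)^p$ if $X\ge0$, and $F(X)=0$ otherwise.
Then $F$ is continuous, non-negative and non-decreasing, and $F(\lambda X)=\lambda^qF(X)$ for $\lambda>0$.
Subsolutions and supersolutions are those of $u_t=F(D^2u)$ in the viscosity sense of \cite{CIL}, and the same $F$ is used in \eqref{eq:shrinker}.
In a bounded space-time domain, a viscosity subsolution can be compared with a classical supersolution, and conversely.
This follows directly from the definition, and we use it freely.
The letters $c$ and $C$ denote positive constants that depend only on $n$ and $p$.

The conjugate of a continuous function $w$ is
\[
w^*(\xi,t)=\sup_{x\in\R^n}\big(x\cdot\xi-w(x,t)\big)\in(-\infty,\infty].
\]
It is superlinear, that is, $w^*(\xi,t)/|\xi|\to\infty$ as $|\xi|\to\infty$.
If $u$ is convex in $x$, then $u\le w$ is equivalent to $w^*\le u^*$.

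We need two facts about a bounded convex set $G$ with non-empty interior.
By John's lemma, the interior of $G$ contains a closed ellipsoid $E$ with $|E|\ge c|G|$.
If $G$ is centrally symmetric, $E$ may be taken concentric with $G$, and if the centre is the origin, the polar body satisfies $|G||G^\circ|\ge c$.
The Rogers--Shephard inequality \cite{RS} states that $|G-G|\le\binom{2n}n|G|$.
We denote by $Q_E$ the non-negative quadratic polynomial that vanishes at the centre of $E$ and equals one on $\partial E$. Thus
\[
\det D^2Q_E=2^n|B(0,1)|^2|E|^{-2}.
\]

\begin{lemma}[Monotonicity]\label{lem:monotone}
A continuous supersolution $w$ in $\R^n\times[0,T)$ is non-decreasing in $t$.
\end{lemma}

\begin{proof}
Let $0\le s<s'<T$ and $\eps>0$.
The function $w(x_0,s)-\eps-A|x-x_0|^2$ is a subsolution, and for large $A$ it lies below $w$ on the parabolic boundary of $B(x_0,1)\times(s,s')$.
Hence $w(x_0,s')\ge w(x_0,s)-\eps$.
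\end{proof}

The next lemma is a form of the standard comparison principle for functions of linear growth.

\begin{lemma}[Comparison]\label{lem:linear}
Assume that $u$ is upper semicontinuous and $w$ is a lower semicontinuous supersolution in $\R^n\times[0,T)$, $T<\infty$.
Assume that for some $L$ we have $u\le L(1+|x|)$ and $w\ge-L(1+|x|)$, and that at every point $(x,t)$ one of the following holds:
\begin{itemize}
\item[(a)] $u(x,t)\le w(y,t)+L|x-y|$ for every $y\in\R^n$,
\item[(b)] $t>0$ and $u$ is a subsolution in a neighbourhood of $(x,t)$.
\end{itemize}
Then $u\le w$.
\end{lemma}

\begin{proof}
Suppose that $u>w$ somewhere. Then there are $\eta,\sigma>0$ such that
\[
u(x,t)-w(y,t)-\frac{|x-y|^2}{2\alpha}-\eps|x|^2-\frac\eta{T-t}
\]
attains a maximum larger than $\sigma$ for every $\alpha>0$ and every small $\eps>0$.
Fix $\alpha$ with $L^2\alpha/2<\sigma$.
Then (a) fails at the maximum point, so that (b) holds there.
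The parabolic theorem on sums \cite[Theorem 8.3]{CIL}, applied to $u-\eps|x|^2$ and $w$, gives a number $a$ and matrices $X\le Y$, with $\|X\|\le3/\alpha$, such that
\[
a+\frac\eta{(T-t)^2}\le F(X+2\eps\Id)\quad\text{and}\quad a\ge F(Y)\ge F(X).
\]
Thus $\eta T^{-2}\le F(X+2\eps\Id)-F(X)$.
This is impossible for small $\eps$, since $F$ is uniformly continuous on bounded sets.
\end{proof}

For convex solutions it is enough to know the order of the conjugates near infinity.

\begin{lemma}[Comparison of conjugates]\label{lem:conjugate}
Assume that $u$ is a convex solution and $w$ is a continuous supersolution in $\R^n\times[0,T]$, with $u(\cdot,0)\le w(\cdot,0)$.
If there is $R_0$ such that $w^*(\xi,t)\le u^*(\xi,t)$ for $|\xi|\ge R_0$ and $0\le t\le T$, then $u\le w$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:monotone}, both functions lie above an affine function of $x$. For large $R>R_0$ let
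\[
u_R(x,t)=\inf_{y\in\R^n}\big(u(y,t)+R|x-y|\big)=\max_{|\xi|\le R}\big(x\cdot\xi-u^*(\xi,t)\big).
\]
This function is upper semicontinuous and $u_R\le u(0,T)+R|x|$.
We verify the alternatives of Lemma \ref{lem:linear} for $u_R$ and $w$.
At $t=0$ we have (a).
If $t>0$ and the maximum is attained at some $\xi$ with $|\xi|=R$, then
\[
u_R(x,t)\le x\cdot\xi-w^*(\xi,t)\le w(y,t)+R|x-y|
\]
for every $y$, which is (a).
Otherwise every maximizer lies in the open ball $B(0,R)$, and by concavity it is a subgradient of $u(\cdot,t)$ at $x$.
The subdifferential at $x$ is then a convex set that meets the ball but not its boundary, so it is contained in the ball.
The same is true at nearby points $(x',t')$, by the upper semicontinuity of the subdifferential.
Hence $u_R=u$ near $(x,t)$, which gives (b).
We conclude that $u_R\le w$, and let $R\to\infty$.
\end{proof}

\begin{lemma}[Envelope]\label{lem:envelope}
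Assume that $g:\R^n\to\R$ is continuous and has an affine minorant, and let $\hat g$ be its convex envelope.
If a $C^2$ function $\phi$ touches $\hat g$ from below at $x_0$ and $D^2\phi(x_0)>0$, then $\hat g(x_0)=g(x_0)$.
\end{lemma}

\begin{proof}
Let $\ell$ be the affine function tangent to $\phi$ at $x_0$.
The convex function $\hat g-\ell$ has a strict minimum at $x_0$, so it has a positive lower bound outside every neighbourhood of $x_0$.
If $g(x_0)>\ell(x_0)$, it follows that $\inf(g-\ell)>0$.
Then $\hat g(x_0)>\ell(x_0)$, a contradiction.
\end{proof}

\begin{lemma}[Lipschitz data]\label{lem:lipschitz}
Assume that $f$ is convex and $L$-Lipschitz.
Then there is a convex solution $u$ in $\R^n\times[0,\infty)$ with
\begin{equation}\label{eq:lipbound}
f(x)\le u(x,t)\le f(x)+\omega(t),\quad\text{where}\quad
\omega(t)=\inf_{\eps>0}\big(L\eps+(L/\eps)^qt\big).
\end{equation}
\end{lemma}

\begin{proof}
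The function $f$ is a subsolution, and the functions
\[
f(y)+L\sqrt{\eps^2+|x-y|^2}+(L/\eps)^qt
\]
are supersolutions above it.
Perron's method \cite[Section 4]{CIL} and Lemma \ref{lem:linear} give a continuous solution $u$ that satisfies \eqref{eq:lipbound}.
Lemmas \ref{lem:monotone} and \ref{lem:linear} also give $0\le u(x,t+s)-u(x,t)\le\omega(s)$.
The convex envelope $\hat u$ of $u$ with respect to $x$ inherits this property and \eqref{eq:lipbound}. In particular, it is continuous.

Let $\phi$ touch $\hat u$ from below.
If $D^2\phi$ is not positive definite at the contact point, then $\phi_t\ge0=F(D^2\phi)$ there.
If it is positive definite, then $\phi$ also touches $u$, by Lemma \ref{lem:envelope}.
Thus $\hat u$ is a supersolution, and Lemma \ref{lem:linear} gives $u\le\hat u$. Hence $u$ is convex in $x$.
\end{proof}

\section{Uniqueness and total blow-up}\label{sec:unique}

In the following comparison principle neither function is restricted at infinity.

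\begin{theorem}\label{thm:unique}
Assume that $u$ is a convex solution and $w$ is a continuous supersolution in $\R^n\times[0,T)$.
If $u(\cdot,0)\le w(\cdot,0)$, then $u\le w$.
In particular, a convex solution is determined by its initial values.
\end{theorem}

The theorem follows by letting $\lambda\to1$ in the next lemma, applied on shorter time intervals.

\begin{lemma}[Dilation]\label{lem:dilation}
Assume that $u$ is a convex solution and $w$ is a continuous supersolution in $\R^n\times[0,T]$, with $u(\cdot,0)\le w(\cdot,0)$. Then
\begin{equation}\label{eq:dilation}
u\big(\lambda x+(1-\lambda)z,\lambda^{q+1}t\big)\le\lambda w(x,t)+(1-\lambda)u(z,0)
\end{equation}
for all $x,z\in\R^n$, $0<\lambda<1$ and $0\le t\le T$.
\end{lemma}

\begin{proof}
Fix $\lambda$, and denote $T_\lambda=\lambda^{q+1}T$ and $t'=\lambda^{-q-1}t$. For each $z$ the function
\[
w_z(x,t)=\lambda w\left(\frac{x-(1-\lambda)z}\lambda,t'\right)+(1-\lambda)u(z,0)
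\]
is a supersolution for $0\le t\le T_\lambda$, and $w_z(\cdot,0)\ge u(\cdot,0)$ by convexity. Its conjugate is
\[
w_z^*(\xi,t)=\lambda w^*(\xi,t')+(1-\lambda)\ell_z(\xi),\quad\text{where}\quad\ell_z(\xi)=z\cdot\xi-u(z,0).
\]
We have to show that $u\le w_z$ for every $z$. Since $\sup_z\ell_z=u^*(\cdot,0)$, this is equivalent to
\begin{equation}\label{eq:dual}
\lambda w^*(\xi,t')+(1-\lambda)u^*(\xi,0)\le u^*(\xi,t)
\end{equation}
for all $\xi$ and $0\le t\le T_\lambda$.

First we consider the case $w=u$.
The conjugate is non-increasing in time, so $u^*(\xi,t')\le u^*(\xi,t)$.
Since $u^*(\cdot,T)$ is superlinear, we also have $\ell_z(\xi)\le u^*(\xi,T)\le u^*(\xi,t)$ for large $|\xi|$.
Thus $w_z^*\le u^*$ for large $|\xi|$, uniformly in $t$, and Lemma \ref{lem:conjugate} gives $u\le w_z$.

This case may be applied with any initial time $s$. For $0\le s<t<T$ we obtain
\begin{equation}\label{eq:holder}
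\begin{split}
u(x,t)&\le(1-\mu)u(x,s)+\mu u(x,T),\\
u^*(\xi,t)&\ge(1-\mu)u^*(\xi,s)+\mu u^*(\xi,T),
\end{split}
\qquad\mu=\left(\frac{t-s}{T-s}\right)^{\frac1{q+1}}.
\end{equation}

Now let $w$ be arbitrary. Clearly \eqref{eq:dual} holds at $t=0$.
Assume that it holds for $0\le t\le s$, where $s<T_\lambda$, and let
\[
s_1=\min\left\{T_\lambda,\ s+\Big(\frac{1-\lambda}2\Big)^{q+1}(T-T_\lambda)\right\}.
\]
For $s<t\le s_1$ we have $\mu\le\frac{1-\lambda}2$ in \eqref{eq:holder}.
Fix $z$, and let $|\xi|$ be so large that $u^*(\xi,T)\ge0$ and $u^*(\xi,0)\ge2\ell_z(\xi)$.
If $u^*(\xi,0)=\infty$, then $u^*(\xi,s)=\infty$ by \eqref{eq:dual}, and $u^*(\xi,t)=\infty$ by \eqref{eq:holder}.
Otherwise \eqref{eq:holder}, \eqref{eq:dual} at time $s$, and monotonicity in time give
\begin{align*}
u^*(\xi,t)&\ge u^*(\xi,s)-\mu u^*(\xi,0)\\
&\ge\lambda w^*(\xi,t')+\frac{1-\lambda}2u^*(\xi,0)\ge w_z^*(\xi,t).
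\end{align*}
Thus $w_z^*\le u^*$ for large $|\xi|$ and $0\le t\le s_1$, and Lemma \ref{lem:conjugate} gives $u\le w_z$ on this time interval.
Since $z$ was arbitrary, \eqref{eq:dual} holds up to time $s_1$.
We reach $T_\lambda$ in finitely many steps.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:unique} used only that $F$ is continuous, non-negative, non-decreasing and positively homogeneous of degree $q>0$.
Hence it applies to convex solutions of $u_t=F(D^2u)$ for every such $F$.
\end{remark}

We turn to existence. For $k=1,2,\dots$, let $u_k$ be the solution given by Lemma \ref{lem:lipschitz} for the truncated data
\[
f_k(x)=\inf_{y\in\R^n}\big(u_0(y)+k|x-y|\big).
\]
The functions $f_k$ increase to $u_0$. By Theorem \ref{thm:unique}, the sequence $u_k\ge0$ is non-decreasing.
We denote its limit by $U$ and define
\[
T^*=\sup\{t\ge0:U(x,t)<\infty\text{ for some }x\in\R^n\}.
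\]
Thus $U\equiv\infty$ for $t>T^*$. On the other hand, a single finite value controls all earlier time slices.

\begin{theorem}\label{thm:dichotomy}
If $T^*>0$, then $U$ is a convex solution in $\R^n\times[0,T^*)$ with initial values $u_0$.
If there is a continuous supersolution $w$ in $\R^n\times[0,T)$ with $w(\cdot,0)\ge u_0$, then $T\le T^*$.
In particular, a convex solution with initial values $u_0$ exists in $\R^n\times[0,T)$ if and only if $T\le T^*$.
\end{theorem}

\begin{proof}
Assume that $U(x_0,t_0)<\infty$. We apply \eqref{eq:dilation} with $u=w=u_k$ and let $k\to\infty$. This gives
\[
U\big(\lambda x_0+(1-\lambda)z,\lambda^{q+1}t_0\big)\le\lambda U(x_0,t_0)+(1-\lambda)u_0(z)
\]
for every $z$ and $0<\lambda<1$. Hence $U$ is finite everywhere for $t<t_0$, and thus for $t<T^*$.
By convexity and monotonicity, the functions $u_k$ are locally uniformly bounded in $\R^n\times[0,T^*)$.
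They are locally equicontinuous in $x$ by convexity, and in $t$ by \eqref{eq:holder}.
Thus they converge locally uniformly, and $U$ is a convex solution by the stability of viscosity solutions.

If $w$ is as in the statement, then $u_k\le w$ by Theorem \ref{thm:unique}, so that $T\le T^*$.
\end{proof}

\section{Characterization by shrinkers}\label{sec:shrinkers}

Let $\Theta^*$ be the supremum of those $\Theta$ for which $u_0-W$ is bounded above for some $\Theta$-shrinker $W$.
We set $\Theta^*=0$ if there is no such shrinker.

\begin{theorem}\label{thm:shrinker}
Assume that $u_0$ is a convex function on $\R^n$. Then the following properties are equivalent:
\begin{itemize}
\item[(i)] there is a convex solution with initial values $u_0$ in $\R^n\times[0,T)$ for some $T>0$,
\item[(ii)] there is a shrinker $W$ such that $u_0-W$ is bounded above.
\end{itemize}
Moreover,
\[
\Theta^*\le T^*\le4(q+1)6^{q+1}\Theta^*.
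\]
\end{theorem}

The main point is to build a shrinker out of a solution.

\begin{lemma}\label{lem:construct}
Assume that $0<T<T^*$ and let $\Theta=T/(4(q+1)6^{q+1})$.
Then there are a $\Theta$-shrinker $W$ and a number $m\ge1$ such that
\begin{equation}\label{eq:sandwich}
u_0(x)\le W(x)+m\le\tfrac12u_0(2x)+\tfrac m2
\quad\text{and}\quad
0\le W^*\le u_0^*+m.
\end{equation}
\end{lemma}

\begin{proof}
Let $m=U(0,T)+1$, $u=U-m$ and $v=u^*$.
Then $v\ge1$ for $0\le t\le T$, and $v_0=v(\cdot,0)=u_0^*+m$.
With $t_1=2^{-q-1}T$, we have $v(\cdot,t_1)\ge\frac12v_0$ by \eqref{eq:holder}. Define
\[
\rho(t)=1-\frac23\Big(\frac t{t_1}-1\Big)^2
\quad\text{and}\quad
g(x)=\min_{0\le t\le2t_1}\rho(t)\,u\Big(\frac x{\rho(t)},t\Big).
\]
Here $\frac13\le\rho\le1$, $\rho(t_1)=1$ and $\rho(0)=\rho(2t_1)=\frac13$.
The function $g$ is continuous and $g\ge-m$. Let $W$ be its convex envelope. Then
\[
W^*(\xi)=g^*(\xi)=\sup_{0\le t\le2t_1}\rho(t)v(\xi,t),
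\]
so that $\frac12v_0\le W^*\le v_0$. Taking conjugates, we obtain \eqref{eq:sandwich}.

Let $\phi$ touch $W$ from below at $x_0$, and let $\xi=\nabla\phi(x_0)$.
Then $\xi$ is a subgradient of $W$ at $x_0$, and
\[
x_0\cdot\xi-\phi(x_0)=W^*(\xi)\in(0,\infty).
\]
If $D^2\phi(x_0)$ is not positive definite, \eqref{eq:shrinker} holds trivially.
Otherwise $W(x_0)=g(x_0)$ by Lemma \ref{lem:envelope}.
Let $s$ be a time at which the minimum defining $g(x_0)$ is attained. Then
\[
\tfrac12v_0(\xi)\le W^*(\xi)=x_0\cdot\xi-\rho(s)\,u\Big(\frac{x_0}{\rho(s)},s\Big)\le\rho(s)v(\xi,s)\le\rho(s)v_0(\xi).
\]
Since $0<v_0(\xi)<\infty$, this gives $\rho(s)\ge\frac12$, and so $0<s<2t_1$.
The function $\phi(\rho(t)y)/\rho(t)$ of $(y,t)$ touches $u$ from below at $(x_0/\rho(s),s)$. Since $u$ is a supersolution,
\[
\rho(s)^qF(D^2\phi(x_0))\le\frac{\rho'(s)}{\rho(s)^2}\big(x_0\cdot\xi-\phi(x_0)\big).
\]
Finally, $\rho'\rho^{-q-2}\le4\cdot3^{q+1}/t_1=1/((q+1)\Theta)$. This proves \eqref{eq:shrinker}.
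\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shrinker}]
Lemma \ref{lem:construct} gives the upper bound for $T^*$.
For the lower bound, assume that $u_0\le W+A$ for a $\Theta$-shrinker $W$ and a constant $A$. Let
\[
w(x,t)=\lambda(t)W\Big(\frac x{\lambda(t)}\Big),\quad\lambda(t)=\Big(1-\frac t\Theta\Big)^{\frac1{q+1}}.
\]
Let $\phi$ touch $w$ from below at $(x_0,t_0)$, and denote $y_0=x_0/\lambda(t_0)$.
The function $\phi(\lambda(t)y_0,t)-\lambda(t)W(y_0)$ has a local maximum at $t_0$.
The function $\phi(\lambda(t_0)y,t_0)/\lambda(t_0)$ touches $W$ from below at $y_0$.
These two observations and \eqref{eq:shrinker} give
\[
\phi_t=\frac{y_0\cdot\nabla\phi-W(y_0)}{(q+1)\Theta\lambda(t_0)^q}\ge F(D^2\phi)
\quad\text{at }(x_0,t_0).
\]
Thus $w+A$ is a supersolution in $\R^n\times[0,\Theta)$, and $T^*\ge\Theta$ by Theorem \ref{thm:dichotomy}.
\end{proof}

The conjugate of a shrinker cannot be nearly affine on a large set.

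\begin{lemma}[Volume]\label{lem:volume}
Assume that $W$ is a $\Theta$-shrinker, $G$ is a bounded convex set with non-empty interior, $\ell$ is affine and $H>0$. If
\[
\ell\le W^*\le\ell+H\quad\text{and}\quad W^*\le A\quad\text{in }G,
\]
then $\Theta|G|^{2p}\le CAH^q$.
\end{lemma}

\begin{proof}
Let $E$ be an ellipsoid in the interior of $G$ with $|E|\ge c|G|$, and let $P=\ell+2HQ_E$.
The function $W^*-P$ is non-negative at the centre of $E$ and negative on $\partial E$.
Hence it attains its maximum $a$ over $E$ at an interior point $\xi_1$, and $x_1=\nabla P(\xi_1)$ is a subgradient of $W^*$ at $\xi_1$.
For $x$ near $x_1$ and $\xi=\nabla P^*(x)$, we have
\[
W(x)\ge x\cdot\xi-W^*(\xi)\ge P^*(x)-a,
\]
with equality at $x_1$. Since $D^2P^*=(D^2P)^{-1}$, inequality \eqref{eq:shrinker} gives
\[
c\,\Theta\big(|E|^2H^{-n}\big)^p\le x_1\cdot\xi_1-W(x_1)=W^*(\xi_1)\le A.\qedhere
\]
\end{proof}

\section{Characterization by sections}\label{sec:sections}

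With the notation \eqref{eq:tau}, we define for $\gamma>0$
\[
I_\gamma=\limsup_{|x|\to\infty}\int_{\bar u(x)}^{\bar u(2x)}\tau(h)^{-\gamma}\,\frac{dh}h.
\]
The integral is taken over the heights that are passed while the point $x$ is doubled.
Negative powers of $0$ and $\infty$ are interpreted as $\infty$ and $0$, respectively.

\begin{theorem}\label{thm:plane}
Assume that $n=2$ and $p>\frac12$, and let
\[
I=I_{\frac1{2p-1}}=\limsup_{|x|\to\infty}\int_{\bar u(x)}^{\bar u(2x)}|M_h|^{-\frac{2p}{2p-1}}\,dh.
\]
Then
\[
c\,I^{1-2p}\le T^*\le C\,I^{1-2p}.
\]
In particular, the Cauchy problem has a convex solution for some time if and only if $I<\infty$, and for all time if and only if $I=0$.
\end{theorem}

In general dimension we have the following bounds.

\begin{theorem}\label{thm:general}
Assume that $n\ge1$ and $p>0$. Then
\begin{itemize}
\item[(i)] $T^*\le C\liminf_{h\to\infty}\tau(h)$,
\item[(ii)] $T^*\le C\big(I_{\frac1{2p-1}}\big)^{1-2p}$, provided that $p>\frac12$,
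\item[(iii)] $T^*\ge c\big(I_{\frac1{2q}}\big)^{-2q}$.
\end{itemize}
\end{theorem}

Suppose that some $M_h$ is unbounded.
Then it contains a line, and $\bar u$ is constant in the direction of that line.
Thus $\bar u$ is a stationary supersolution and $T^*=\infty$.
Moreover, $\tau\equiv\infty$ and $I_\gamma=0$, so both theorems hold.
From now on we assume that the sets $M_h$ are bounded, so that $\bar u(x)\to\infty$ as $|x|\to\infty$. By convexity,
\begin{equation}\label{eq:nested}
\bar u(\theta x)\ge\theta\bar u(x)\quad\text{and}\quad M_h\subset M_{\theta h}\subset\theta M_h\quad\text{for}\quad\theta\ge1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:general} (i) and (ii)]
Let $0<T<T^*$, and take $W$ and $m$ from Lemma \ref{lem:construct}.
Denote $S_h=\{u_0\le h\}$ and $\Sigma_h=\{u_0^*\le h\}$.

We have $hS_h^\circ\subset\Sigma_h$. Indeed, let $\xi\in hS_h^\circ$.
If $x\in S_h$, then $x\cdot\xi\le h$. If $x\notin S_h$, then $hx/u_0(x)\in S_h$, so that $x\cdot\xi\le u_0(x)$.
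In both cases $x\cdot\xi-u_0(x)\le h$.
Since $M_h=S_h\cap(-S_h)$, we also have $M_h^\circ\subset S_h^\circ-S_h^\circ$.
John's lemma and the Rogers--Shephard inequality give
\begin{equation}\label{eq:mahler}
|\Sigma_h|\ge c\,h^n|M_h|^{-1}.
\end{equation}
For $h\ge m$ we have $0\le W^*\le2h$ in $\Sigma_h$, by \eqref{eq:sandwich}. Lemma \ref{lem:volume} and \eqref{eq:mahler} imply
\begin{equation}\label{eq:first}
T\le C\tau(h)\quad\text{for every}\quad h\ge m.
\end{equation}
This proves (i).

To prove (ii), let $h_1=\bar u(x)\ge m$ and $h_2=\bar u(2x)$.
After replacing $x$ by $-x$, if necessary, we have $h_2=u_0(2x)$.
By \eqref{eq:sandwich}, the convex function $s\mapsto W(sx)+m$ is at most $h_1$ at $s=\frac12$ and at least $h_2$ at $s=2$.
Hence every $h\in(h_1,h_2)$ is its value at exactly one point $s(h)\in(\frac12,2)$, and $s(h)$ is increasing.
Let $\eps(h)=hs'(h)/s(h)$, which is defined and positive outside a countable set. Then
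\begin{equation}\label{eq:budget}
\int_{h_1}^{h_2}\eps(h)\,\frac{dh}h\le\log4.
\end{equation}
We claim that
\begin{equation}\label{eq:tilt}
T\le C\eps(h)^{2p-1}\tau(h).
\end{equation}
If $\eps=\eps(h)>\frac18$, this follows from \eqref{eq:first}. Assume that $\eps\le\frac18$.
Let $y=s(h)x$, and let $\xi$ be a subgradient of $W$ at $y$. Then
\[
W(y)=h-m\in[0,h]\quad\text{and}\quad y\cdot\xi=h/\eps.
\]
The affine function $\ell(\eta)=y\cdot\eta-W(y)$ lies below $W^*$ and agrees with it at $\xi$.
For $\eta\in\Sigma_h$ we have $|x\cdot\eta|\le\bar u(x)+u_0^*(\eta)\le2h$, and so $|y\cdot\eta|\le4h$.
Thus $W^*-\ell\le7h$ in $\Sigma_h$. By convexity,
\[
\ell\le W^*\le\ell+7h\quad\text{and}\quad W^*\le h/\eps\quad\text{in}\quad G=\conv(\Sigma_h\cup\{\xi\}).
\]
The set $\Sigma_h$ lies in a slab of width $8h/|y|$ orthogonal to $y$.
Hence one of its cross-sections orthogonal to $y$ has $(n-1)$-dimensional measure at least $|\Sigma_h||y|/(8h)$.
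The distance from $\xi$ to the slab is at least $h/(2\eps|y|)$.
The cone with vertex $\xi$ over this cross-section shows that $|G|\ge|\Sigma_h|/(16n\eps)$.
Lemma \ref{lem:volume} and \eqref{eq:mahler} now give
\[
T\left(\frac{h^n}{\eps|M_h|}\right)^{2p}\le C\,\frac{h^{q+1}}\eps,
\]
which is \eqref{eq:tilt}.
Inserting \eqref{eq:tilt} in \eqref{eq:budget} and letting $|x|\to\infty$, we obtain $T^{\frac1{2p-1}}I_{\frac1{2p-1}}\le C$.
\end{proof}

Both lower bounds are proved by descending from large heights to small ones.
Fix $\gamma>0$ and $\kappa\ge8$, depending only on $n$ and $p$.
We may assume that $I_\gamma<\infty$. Let $\Lambda>I_\gamma$, and denote
\[
N_j=M_{\kappa^j}\quad\text{and}\quad\delta_j=\tau(\kappa^j)^{-\gamma}.
\]
For $x\in\partial N_j$, let $J=J(x)$ be the least integer with $8x\in N_J$.
Since $\bar u(x)=\kappa^j$, we have $J>j$ by \eqref{eq:nested}.

\begin{lemma}\label{lem:sum}
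There is $j_0$ such that $\sum_{i=j+1}^J\delta_i\le C\Lambda$ whenever $j\ge j_0$ and $x\in\partial N_j$.
\end{lemma}

\begin{proof}
By \eqref{eq:nested}, we have $\bar u(16x)\ge2\bar u(8x)>2\kappa^{J-1}$.
Thus the disjoint intervals $[\kappa^{i-1},2\kappa^{i-1}]$, $j<i\le J$, lie in $[\bar u(x),\bar u(16x)]$.
On the $i$th interval $\tau$ is comparable to $\tau(\kappa^i)$, again by \eqref{eq:nested}. Hence
\[
\sum_{i=j+1}^J\delta_i\le C\sum_{\nu=0}^3\int_{\bar u(2^\nu x)}^{\bar u(2^{\nu+1}x)}\tau(h)^{-\gamma}\,\frac{dh}h.
\]
If $j$ is large, then $|x|$ is large and each integral is at most $\Lambda$.
\end{proof}

Let $T=c_0\Lambda^{-1/\gamma}$, where $c_0>0$ will depend only on $n$ and $p$.
Let $u=u_k$ be one of the solutions with truncated data, and consider the statement
\begin{equation}\tag{$P_j$}
u\le\kappa^{j+2}\quad\text{in}\quad\tfrac14N_j\times[0,T].
\end{equation}
By \eqref{eq:lipbound}, it holds for all sufficiently large $j$, depending on $k$.
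It suffices to prove the following step:
\begin{equation}\label{eq:step}
\begin{gathered}
\text{if $j\ge j_0$, $x\in\partial N_j$, and $(P_i)$ holds for every $i>j$,}\\
\text{then $u(sx,T)\le\kappa^{j+2}$ for some $s\ge\tfrac14$.}
\end{gathered}
\end{equation}
Indeed, \eqref{eq:step} for $x$ and $-x$ gives $(P_j)$, by convexity and monotonicity in time.
Downward induction then yields $u_k(0,T)\le\kappa^{j_0+2}$ for every $k$.
Hence $T^*\ge c_0\Lambda^{-1/\gamma}$, and we may let $\Lambda\to I_\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:general} (iii)]
We prove \eqref{eq:step} with $\gamma=\frac1{2q}$ and $\kappa=8$.
Let $\eps_i=AT^\gamma\delta_i$, where $A=A(n,p)$ is chosen below.
By Lemma \ref{lem:sum}, we can then choose $c_0$ so that $\sum_{i=j+1}^J\eps_i\le\frac12$.
Define $s_J=1$ and $s_{i-1}=(1-\eps_i)s_i$. Then $\frac12\le s_i\le1$ for $j\le i\le J$.
We show that
\[
u(s_ix,T)\le\kappa^{i+2}\quad\text{for}\quad j\le i\le J.
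\]
For $i=J$ this follows from $(P_J)$. Assume that it holds for some $i>j$. The set
\[
G=(1-\eps_i)s_ix+\tfrac14\eps_iN_i
\]
is symmetric about $s_{i-1}x$ and is contained in $N_i$. Thus $u(\cdot,0)\le\kappa^i$ in $G$.
By $(P_i)$ and convexity, $u\le\kappa^{i+2}$ in $G\times[0,T]$.
Let $E\subset G$ be a concentric ellipsoid with $|E|\ge c\,\eps_i^n|N_i|$.
In $E\times[0,T]$ we compare $u$ with the solution $\kappa^i+\kappa^{i+2}Q_E+\sigma t$, where
\[
\sigma=F(\kappa^{i+2}D^2Q_E)\le\frac{C\kappa^i}{\eps_i^{2q}\tau(\kappa^i)}=\frac{C\kappa^i}{A^{2q}T}.
\]
This gives $u(s_{i-1}x,T)\le(1+CA^{-2q})\kappa^i\le\kappa^{i+1}$, when $A$ is large enough.
The case $i=j$ is \eqref{eq:step}.
\end{proof}

In the plane we lose less at each step by using long rectangles with moving sides.

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The upper bound is Theorem \ref{thm:general} (ii). For the lower bound we prove \eqref{eq:step} with
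\[
\gamma=\frac1{2p-1},\quad r=\frac{2p}{2p-1}\quad\text{and}\quad\kappa=\max\{8,2^{r+1}\}.
\]
Now $\delta_i=\kappa^i|N_i|^{-r}$.

First we choose coordinates.
Since $8x\notin N_{J-1}$, we have $8\kappa x\notin N_J$ by \eqref{eq:nested}.
Hence there is a linear function $y_1$ with $y_1(x)=1$ and $|y_1|\le8\kappa$ in $N_J$.
We complete it to area-preserving linear coordinates $(y_1,y_2)$ in which $x=(1,0)$. The equation is unchanged.
For $j\le i\le J$, let $L_i$ be the largest number with $(0,L_i)\in N_i$.
Among parallel chords of a symmetric convex set the central one is the longest, and so $|N_i|\le32\kappa L_i$. Define
\[
d_i=\tfrac18\min_{i\le\nu\le J}2^{i-\nu}L_\nu.
\]
Then $d_i\le\frac18L_i$ and $d_{i-1}\le\frac12d_i$. Since $2^r/\kappa\le\frac12$, Lemma \ref{lem:sum} gives
\begin{equation}\label{eq:regular}
\sum_{i=j+1}^J\kappa^id_i^{-r}\le C\sum_{i=j+1}^J\sum_{\nu=i}^J\Big(\frac{2^r}\kappa\Big)^{\nu-i}\delta_\nu\le C\Lambda.
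\end{equation}

Next we define the rectangles.
Fix $Z=Z(p)>0$ with $2(1+Z)^{1-2p}\le\kappa^{-1}-\kappa^{-2}$.
Let $\eps_i=AT^\gamma\kappa^id_i^{-r}$, where $A=A(p)$ is chosen below.
By \eqref{eq:regular}, we can then choose $c_0$ so that $Z\sum_{i=j+1}^J\eps_i\le\frac14$.
For $j\le i\le J$ and $0\le t\le T$ let
\[
s_i(t)=\frac34-\frac t{4T}-Z\sum_{\nu=i+1}^J\eps_\nu
\quad\text{and}\quad
R_i(t)=[-s_i(t),s_i(t)]\times[-d_i,d_i].
\]
Then $\frac14\le s_i(t)\le\frac34$.
Since $N_i$ contains the points $(\pm1,0)$ and $(0,\pm L_i)$, we have $R_i(t)\subset N_i$.
Since $N_J$ also contains $(\pm8,0)$, we have $R_J(t)\subset\frac14N_J$.
We show that
\begin{equation}\label{eq:rect}
u(\cdot,t)\le\kappa^{i+2}\quad\text{in }R_i(t)\quad\text{for}\quad0\le t\le T,\quad j\le i\le J.
\end{equation}

For $i=J$ this follows from $(P_J)$. Assume that it holds for some $i>j$.
In the space-time region $\{(y,t):y\in R_i(t),\ 0\le t\le T\}$ consider the barrier
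\[
B=H\left(\kappa^{-2}+(1+z_+)^{1-2p}+(1+z_-)^{1-2p}+\Big(\frac{2|y_2|}{d_i}-1\Big)_+^3\right),
\]
where
\[
H=\kappa^{i+2}\quad\text{and}\quad z_\pm=\frac{s_i(t)\mp y_1}{\eps_i}\ge0.
\]
It is of class $C^2$ and convex in $y$.
On the lateral boundary $B\ge H\ge u$, and at $t=0$ we have $B\ge\kappa^i\ge u$.
With $z=\min\{z_+,z_-\}$, differentiation gives
\[
B_t\ge\frac{cH}{T\eps_i}(1+z)^{-2p}
\quad\text{and}\quad
\det D^2B\le\frac{CH^2}{\eps_i^2d_i^2}(1+z)^{-2p-1}.
\]
Since $p(2p+1)\ge2p$, it follows that $B$ is a supersolution as soon as
\[
\eps_i^{2p-1}\ge CTH^{2p-1}d_i^{-2p}.
\]
By the definition of $\eps_i$, this holds when $A$ is large enough. Hence $u\le B$.
In $R_{i-1}(t)$ we have $z\ge Z$ and $|y_2|\le\frac12d_i$, so that $B\le H/\kappa=\kappa^{i+1}$.
This proves \eqref{eq:rect}.
Since $\frac14x\in R_j(T)$, we obtain \eqref{eq:step}.
\end{proof}

Theorem \ref{thm:general} is decisive in the following cases.

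\begin{corollary}\label{cor:cases}
Assume that $n\ge1$ and $p>0$.
\begin{itemize}
\item[(i)] If $np<1$, then $T^*=\infty$ for every convex $u_0$.
\item[(ii)] If $\bar u(2x)\le K\bar u(x)$ for some $K\ge2$ and all large $|x|$, then
\[
c\,(\log K)^{-2np}\liminf_{h\to\infty}\tau(h)\le T^*\le C\liminf_{h\to\infty}\tau(h).
\]
\end{itemize}
\end{corollary}

\begin{proof}
In (i) we have $\tau(h)\ge|M_1|^{2p}h^{1-q}$ for $h\ge1$, so that $I_\gamma=0$ for every $\gamma>0$.
In (ii) we have $I_\gamma\le\log K\,(\liminf_{h\to\infty}\tau(h))^{-\gamma}$.
\end{proof}

\begin{example}
Let $u_0(x)=\sum_{i=1}^n|x_i|^{a_i}$, where $a_i\ge1$.
Then $\tau(h)$ is a constant multiple of $h^\sigma$, where
\[
\sigma=2p\sum_{i=1}^n\frac1{a_i}+1-np.
\]
By Corollary \ref{cor:cases}, the solution is global if $\sigma>0$, it has a finite positive life span if $\sigma=0$, and it does not exist if $\sigma<0$.
Thus slow growth in some directions compensates for fast growth in others.
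\end{example}

Without the doubling condition, even $\tau(h)\to\infty$ does not guarantee existence.

\begin{example}
Let $n\ge2$, $p>\frac12$ and $b\ge1$. Write $x=(x_1,x')$ and let
\[
u_0(x)=\exp(|x_1|^b)-1+|x'|^{\frac{2p(n-1)}{np-1}}.
\]
Then $\tau(h)$ is comparable to $(\log h)^{2p/b}$ for large $h$.
The ratio $\log\bar u(2x)/\log\bar u(x)$ is bounded for large $|x|$, and it tends to $2^b$ along the $x_1$-axis.
With $r=\frac{2p}{2p-1}$, it follows that $I_{\frac1{2p-1}}$ is zero if $b<r$, positive and finite if $b=r$, and infinite if $b>r$.

By Theorem \ref{thm:general} (ii), there is no solution when $b>r$.
If $n=2$, Theorem \ref{thm:plane} shows that the solution is global for $b<r$ and has a finite positive life span for $b=r$.
For $p=1$ the critical exponent is $r=2$, in agreement with Widder's theorem for the heat equation.
\end{example}

\end{document}
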